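\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\trd}{\mathop{\rm trans.deg}\nolimits}
\newcommand{\vv}{{\bf v}}
\newcommand{\w}{{\bf w}}
\newcommand{\degw}{\deg_{\w}}
\newcommand{\degv}{\deg_{\vv}}
\newcommand{\zs}{\{0\}}
\newcommand{\sm}{\setminus}
\newcommand{\Ga}{{\bf G}_{\rm a}}
\newcommand{\R}{{\bf R}}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\kxb}{k[\overline{\bf x}]}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Kuroda's theorem on initial forms
of stable invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuroda (2013) proved a theorem on divisors of initial forms,
from which it follows that stable invariants of additive group actions
have no intruder.
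We give a short proof by evaluating polynomials at one well-chosen root.
The proof also shows that his condition on the weights
can be replaced by the injectivity of the homomorphism involved.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Fix a domain $k$ and an integer $n\geq 1$.
We write $\kx=k[x_1,\ldots,x_n]$ for the polynomial ring,
and $\kxb=k[x_1,\ldots,x_m]$ when an integer $m\geq n$ is given.
The {\it Newton polytope} of $f=\sum_a u_ax^a\in\kx$
is the convex hull in $\R^n$ of the exponents $a$ with $u_a\neq 0$.
An {\it intruder} of $f$ is a vertex of this polytope
lying on no coordinate hyperplane.

An action of the additive group $\Ga$ on $\kxb$ is given by its coaction,
a $k$-algebra homomorphism $\sigma:\kxb\to\kxb[z]$,
and its {\it invariants} are the elements of $\sigma^{-1}(\kxb)$.
Of the axioms for an action, we only need $\sigma(h)|_{z=0}=h$.
Following Kuroda~\cite{K},
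we say that $f\in\kx$ is a {\it stable $\Ga$-invariant} if,
for some $m\geq n$, it is an invariant of an action on $\kxb$
under which $x_1,\ldots,x_n$ are not all invariant.

Hadas~\cite{H} showed that coordinates of $\kx$ have no intruder
when $n\geq 2$ and $k$ is a field of characteristic zero.
Derksen, Hadas and Makar-Limanov~\cite[Theorem 3.1]{DHM}
extended this to the invariants of nontrivial $\Ga$-actions on $\kx$,
and Kuroda obtained the stable form of their result.

\begin{thm}[{\cite[Theorem 1.1]{K}}]\label{thm:Newton}
If $f\in\kx$ is a stable $\Ga$-invariant, then $f$ has no intruder.
\end{thm}

He deduced it from a theorem on weighted initial forms.
Let $\Gamma$ be a totally ordered abelian group,
and let $\w=(w_1,\ldots,w_n)\in\Gamma^n$.
Grade $\kx$ by giving $x_i$ the degree $w_i$.
For $f\neq 0$, the {\it initial form} $f^{\w}$
is the highest nonzero homogeneous component of $f$,
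and $\degw f$ is its degree. We put $\degw 0=-\infty$.
As $k$ is a domain, $(fg)^{\w}=f^{\w}g^{\w}$ for nonzero $f$ and $g$.
The lowest components multiply in the same way,
so every divisor of a nonzero homogeneous polynomial is homogeneous.

Our aim is a short proof of Kuroda's main theorem~\cite[Theorem 1.2]{K},
in the following stronger form.

\begin{thm}\label{thm:main}
Let $R$ be a domain containing $k$,
and $\phi:\kx\to R[z]$ an injective $k$-algebra homomorphism
whose image is not contained in $R$.
Put $\kx^{\phi}=\phi^{-1}(R)$.
Let $\w\in\Gamma^n$, and let $S\subset\kx\sm\zs$ satisfy $\trd_kk[S]=n$.
Then some $g\in S$ divides none of the forms $f^{\w}$
with $f\in\kx^{\phi}\sm\zs$.
\end{thm}

Kuroda takes $R=\kxb$. In place of injectivity,
he imposes the following condition on $\w$
and the polynomials $q_i=\phi(x_i)|_{z=0}$.

\smallskip
\noindent($\ast$)
For some $\vv\in\Gamma^m$, we have $\degv q_i=w_i$ for all $i$,
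and the forms $q_1^{\vv},\ldots,q_n^{\vv}$
are algebraically independent over $k$.
\smallskip

\noindent
This condition makes $\phi$ injective.
Indeed, for $h\neq 0$, the component of $\vv$-degree $\degw h$
of $\phi(h)|_{z=0}=h(q_1,\ldots,q_n)$
is $h^{\w}(q_1^{\vv},\ldots,q_n^{\vv})\neq 0$.
Thus Theorem~\ref{thm:main} contains his theorem,
for every domain $k$ and every $\Gamma$.

If $\sigma$ is a $\Ga$-action on $\kxb$,
then $\sigma|_{\kx}$ is injective because $\sigma(h)|_{z=0}=h$.
Taking it for $\phi$ gives the next statement.

\begin{cor}[{\cite[Theorem 1.3]{K}}]\label{cor:inv}
Let $\w$ and $S$ be as in Theorem~{\rm\ref{thm:main}}.
If $f\in\kx\sm\zs$ is a stable $\Ga$-invariant,
then some element of $S$ does not divide $f^{\w}$.
\end{cor}

Theorem~\ref{thm:Newton} is the case $S=\{x_1,\ldots,x_n\}$.
Indeed, the term of $f$ at a vertex of its Newton polytope
equals $f^{\w}$ for some $\w\in\R^n$,
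and the term at an intruder would be divisible by every $x_i$.

The earlier proofs in \cite{DHM} and \cite{K}
degenerate the given homomorphism to a homogeneous one.
In Section~\ref{sect:proof}, we keep $\phi$ as it is
and evaluate at a root of $\phi(x_1\cdots x_n)$.
The root is chosen by a device familiar
from the theory of valuations on rational function fields
(cf.~\cite{Ohm}, \cite{APZ}).
We compare the two methods in Section~\ref{sect:rmk}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:proof}

Let $K$ be an algebraically closed field containing $R$.
We regard $\kx$ as a subring of $K[z]$ by means of $\phi$,
so that $\kx^{\phi}\subset K$.
For $h\in K[z]$ and $\beta\in K$,
we write $h(\beta)$ for the value of $h$ at $z=\beta$.

We use Chevalley's extension theorem
(\cite[Theorem 3.1.2]{EP}, \cite[Chapter XII, \S4]{L}):
{\it a valuation of a field, of any rank,
extends to a valuation of any larger field,
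with a possibly larger value group.}
Applied to the valuation $-\degw$ of the field of fractions of $\kx$,
it extends $\degw$ to a function $\delta$ on $K(z)$.
The values of $\delta$ lie in a totally ordered abelian group,
except that $\delta(0)=-\infty$, and
$$
\delta(pq)=\delta(p)+\delta(q),\qquad
\delta(p\pm q)\leq\max\{\delta(p),\delta(q)\}.
$$

The polynomials $x_1,\ldots,x_n\in K[z]$ are nonzero and not all constant.
Among their finitely many roots,
{\it choose a root $\alpha$ with $\delta(z-\alpha)$ minimal.}

\begin{lem}\label{lem:root}
If $f\in\kx^{\phi}\sm\zs$ and $\beta\in K$ is a root of $f^{\w}$,
then $\delta(z-\alpha)<\delta(z-\beta)$.
\end{lem}

\begin{proof}
Suppose that $\delta(z-\beta)\leq\delta(z-\alpha)$.
Fix $i$, and factor $x_i=c\prod_j(z-\gamma_j)$ over $K$.
The choice of $\alpha$ gives $\delta(z-\beta)\leq\delta(z-\gamma_j)$,
and hence $\delta(\beta-\gamma_j)\leq\delta(z-\gamma_j)$, for each $j$.
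Thus $\delta(x_i(\beta))\leq\delta(x_i)=w_i$.
Estimating term by term,
we get $\delta(h(\beta))\leq\degw h$ for all $h\in\kx$.
Take $h=f-f^{\w}$.
Since $f\in K$ and $f^{\w}(\beta)=0$, we have $h(\beta)=f$.
So $\degw f\leq\degw(f-f^{\w})$, which is false.
\end{proof}

Let $T$ be the set of all divisors in $\kx$
of the forms $f^{\w}$ with $f\in\kx^{\phi}\sm\zs$.
It consists of nonzero homogeneous polynomials,
contains $k\sm\zs$, and is closed under multiplication.
For $g\in T$, factor $g=c\prod_j(z-\beta_j)$ over $K$, and expand
$$
g(\alpha)=c\prod_j\bigl((z-\beta_j)-(z-\alpha)\bigr).
$$
One term of the expansion is $g$.
By Lemma~\ref{lem:root}, $\delta$ is smaller on each of the others.
Hence
\begin{equation}\label{eq:close}
\delta\bigl(g-g(\alpha)\bigr)<\degw g\qquad\text{for all }g\in T.
\end{equation}

Now take any $g_1,\ldots,g_n\in T$.
Their values at $\alpha$ lie in the domain
$k[x_1(\alpha),\ldots,x_n(\alpha)]$,
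one of whose $n$ generators is zero.
So $P(g_1(\alpha),\ldots,g_n(\alpha))=0$
for some nonzero polynomial $P$ over $k$.
Substituting $g_1,\ldots,g_n$ into the nonzero terms of $P$
gives $t_1,\ldots,t_r\in T$ with $\sum_lt_l(\alpha)=0$.
Put $d=\max_l\degw t_l$. By (\ref{eq:close}),
$$
\degw\sum_lt_l=\delta\Bigl(\sum_l\bigl(t_l-t_l(\alpha)\bigr)\Bigr)<d.
$$
As the $t_l$ are homogeneous, those of degree $d$ must sum to zero.
This is a nontrivial algebraic relation among $g_1,\ldots,g_n$ over $k$.
Since $S$ contains $n$ algebraically independent elements,
$S$ is not contained in $T$.
This proves Theorem~\ref{thm:main}. \qed

\section{Remarks on the proof and on the hypotheses}
\label{sect:rmk}

Kuroda's proof~\cite[Section 2]{K},
which builds on the homogenization of $\Ga$-actions in \cite{DHM},
runs as follows.
He adjoins to $\vv$ a weight for $z$,
defined by an extremal slope,
and forms a second homomorphism
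from the initial forms of the $\phi(x_i)$.
He proves a rule for the initial form of a substitution,
and uses it to show that $f^{\w}$ is invariant for the second homomorphism.
He then verifies that this homomorphism has the right weights,
is injective, and still involves $z$.
Its ring of invariants is therefore a proper subring,
factorially and algebraically closed, and this yields the theorem.

The proof above has no second homomorphism, no auxiliary weights
and no closedness lemma.
What it shares with \cite{DHM} and \cite{K} is an extremal choice:
the root $\alpha$ plays the part of their slope,
as the classical relation between roots and Newton polygons suggests.
It has one input that Kuroda does not need, Chevalley's theorem.
That is a textbook fact about arbitrary fields,
and it serves only to assign degrees to the elements of $K[z]$.
Because we extend $\degw$ itself,
there is no need to induce it from a grading of the target ring,
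which was the role of ($\ast$).

For Theorem~\ref{thm:Newton},
the argument can stop at Lemma~\ref{lem:root}.
The lemma shows that $f^{\w}(\alpha)\neq 0$,
so a variable $x_i$ vanishing at $\alpha$ does not divide $f^{\w}$.

The results of \cite{K} on coordinates
follow from Theorem~\ref{thm:main} without a group action.
Suppose that $\kxb=k[f_1,\ldots,f_m]$,
and that $\kx$ is not contained in $R=k[\{f_i\mid i\neq j\}]$.
The theorem applies to the inclusion $\kx\subset R[f_j]$, with $z=f_j$,
and gives \cite[Theorem 1.4]{K}.
If $n\geq 2$ and $f_1\in\kx$,
then $\kx\not\subset k[f_1]$, so such an index $j\geq 2$ exists.
Hence some element of $S$ does not divide $f_1^{\w}$,
which is \cite[Corollary 1.5]{K}.

Finally, injectivity is necessary
for the conclusion of Theorem~\ref{thm:main}.
If $h\neq 0$ and $\phi(h)=0$, then for every $g\in S$
the product $gh$ is a nonzero element of $\kx^{\phi}$,
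and $g^{\w}$ divides $(gh)^{\w}$.
So the conclusion fails for $S=\{x_1,\ldots,x_n\}$, whatever $\w$ is.

\end{document}
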